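\documentclass[aps,prl,twocolumn,10pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\def\TT{\mathsf{T}}
\def\dd{\text{d}}
\def\ii{\text{i}}
\def\ee{\text{e}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\kD}{k_{\text{D}}}
\newcommand{\kH}{k_{\text{H}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The limiting law of magnetized electrolytes in a flowing, polarizable solvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of a dilute electrolyte departs from its ideal value by a term of order $c^{3/2}$ in the concentration. Beyond first order in an applied magnetic field, this term has been calculated only for a motionless solvent. Here, we couple odd stochastic density functional theory to the fluctuating flow and polarization of the solvent, and derive the complete $c^{3/2}$ term for any mixture of ions, at any magnetic field and at finite frequency. The relaxation and electrophoretic effects no longer add up independently: the field couples them, and it screens the flow over a length proportional to the Debye length. In weak fields we obtain the Hall conductivity in closed form, and show that the polarization current of a solvent such as water nearly halves its electrophoretic part. We also evaluate the strong-field limit, and find that the diffusion coefficient of a salt has a cusp, linear in the magnitude of the field.
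\end{abstract}

\maketitle

The Debye-H\"uckel-Onsager (DHO) limiting law attributes the leading concentration dependence of ionic mobilities to two effects~\cite{Onsager1927,OnsagerFuoss,DebyeFalkenhagen}. A driven ion distorts its screening cloud (relaxation), and the driven cloud drags the solvent (electrophoresis). The two are of the same order, and for common salts in water the second is the larger. Both follow from stochastic density functional theory (SDFT)~\cite{Dean,Kawasaki,DemeryDean} once it is coupled to the solvent flow~\cite{Peraud,Avni2022,Bonneau}.

Much less is known in a magnetic field $B$. Friedman derived a limiting law for Brownian ions to first order in $B$~\cite{Friedman}. Avni \emph{et al.} recently introduced odd SDFT and used it to reach finite $B$ for a symmetric salt in a static electric field~\cite{Letter,Companion}. Their result contains the relaxation effect only, and they identified the flow and the dielectric response of the solvent as the missing ingredients. Budkov and Kalikin included the flow and the size of the ions, to first order in $B$ and at zero frequency, representing the dielectric response by a rescaled Lorentz force~\cite{BK}. The magnetic force on the polarized solvent has been treated explicitly for a single ion~\cite{HubbardWolynes,SungFriedman,KrohFelderhof}.

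In this Letter, we derive the limiting law with both solvent effects, for any mixture, any $B$, and finite frequency [Eq.~\eqref{main}]. Its inputs are the mobilities of isolated ions and the bulk properties of the solvent. We then extract three explicit consequences: the weak-field Hall conductivity [Eq.~\eqref{hall}], whose solvent terms differ from those of Ref.~\cite{BK}, a cusp in the diffusion of salt [Eq.~\eqref{cusp}], and the strong-field conductivity [Eq.~\eqref{strong}]. As in Refs.~\cite{Peraud,Letter}, we compute the one-loop term of a systematic expansion, and do not prove a bound on the higher loops.

\medskip
{\it Odd SDFT in a moving solvent---}
Consider $N_{\rm s}$ ionic species with charges $q_\alpha$ and mean concentrations $c_\alpha$, where $\sum_\alpha q_\alpha c_\alpha=0$. The solvent is an incompressible Newtonian liquid with viscosity $\eta$, mass density $\varrho$, permittivity $\varepsilon=\varepsilon_0\varepsilon_r$, and temperature $T$ (we set $k_B=1$). The field $\bm B=B\hat{\bm z}$ is uniform.

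Let $\ms M_\alpha$ be the static mobility of an isolated ion. We assume that it is invariant under rotations about $\hat{\bm z}$, has a positive definite symmetric part, and obeys $\ms M_\alpha(-B)=\ms M_\alpha^\TT(B)$. The Brownian ion of Ref.~\cite{Letter}, with friction coefficient $\gamma_\alpha$, is the special case
\begin{equation}\label{brownian}
\ms M_\alpha^{-1}\bm v=\gamma_\alpha\bm v-q_\alpha\bm v\times\bm B .
\end{equation}

We apply a uniform force $\bm F_\alpha\ee^{\ii\omega t}$ to each species. For an electric field, $\bm F_\alpha=q_\alpha\bm E$. By Galilean invariance, the odd Dean-Kawasaki equation~\cite{Letter} holds in the local rest frame of the solvent. If $\bm u$ is the solvent velocity, then $\partial_tn_\alpha=-\nabla\cdot\bm J_\alpha$ with
\begin{subequations}\label{model}
\begin{equation}\label{flux}
\bm J_\alpha=n_\alpha\bm u+\ms M_\alpha\big[n_\alpha(\bm F_\alpha+q_\alpha\bm{\mathcal E})-T\nabla n_\alpha\big]+\bm\chi_\alpha .
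\end{equation}
Here $\bm{\mathcal E}=-\nabla\phi+\bm u\times\bm B$ is the internal electric field in that frame. The same field polarizes the solvent~\cite{LL}:
\begin{equation}\label{gauss}
\bm P=(\varepsilon-\varepsilon_0)\bm{\mathcal E},\qquad
\nabla\cdot(\bm P-\varepsilon_0\nabla\phi)=\rho ,
\end{equation}
where $\rho=\sum_\alpha q_\alpha n_\alpha$. The Lorentz force acts on both the ionic current $\bm J_c=\sum_\alpha q_\alpha\bm J_\alpha$ and the polarization current, so momentum balance reads
\begin{align}\label{NS}
\varrho\,\partial_t\bm u={}&\eta\nabla^2\bm u-\nabla p+\sum_\alpha n_\alpha\bm F_\alpha\nonumber\\
&+(\bm J_c+\partial_t\bm P)\times\bm B+\bm f+\dots
\end{align}
\end{subequations}
with $\nabla\cdot\bm u=0$. The dots stand for terms quadratic in the fluctuations (advection, $-\rho\nabla\phi$, and the Kelvin force), which will not be needed. The uniform polarization induced by $\bm E$ adds only a gradient to Eq.~\eqref{NS}. The uniform part of the force is balanced by pressure, so that $\langle\bm u\rangle=0$.

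The noises are Gaussian, centered and independent. The thermal force $\bm f$ is white, with transverse spectrum $2\eta Tk^2$. The chiral noise $\bm\chi_\alpha$ is local in space, with time correlation $n_\alpha T[\ms M_\alpha\delta_+(t)+\ms M_\alpha^\TT\delta_-(t)]$, where $\delta_\pm$ are one-sided delta functions~\cite{Chun,Letter}. Setting $\varepsilon_r=1$ at fixed $\varepsilon$ removes the polarization current, and sending $\eta\to\infty$ gives back the theory of Ref.~\cite{Letter}.

\medskip
{\it The dilute limit---}
Averaging Eq.~\eqref{flux} in a homogeneous state gives $\langle\bm J_\alpha\rangle=c_\alpha\ms M_\alpha\bm F_\alpha+\Delta\bm J_\alpha$, with
\begin{equation}\label{mean}
\Delta\bm J_\alpha=\big\langle\delta n_\alpha\,(\bm u+q_\alpha\ms M_\alpha\bm{\mathcal E})\big\rangle
\end{equation}
and $\delta n_\alpha=n_\alpha-c_\alpha$. In linear response we write $\langle\bm J_\alpha\rangle=\sum_\beta\ms L_{\alpha\beta}\bm F_\beta$. The conductivity is $\ms K=\sum_{\alpha\beta}q_\alpha q_\beta\ms L_{\alpha\beta}$, with components $\kappa=K_{xx}$, $\kappa^{\rm H}=K_{xy}$ and $\kappa^\parallel=K_{zz}$. Its mean-field value is $\ms K_0=\sum_\alpha c_\alpha q_\alpha^2\ms M_\alpha$, whose components carry a subscript $0$.

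The problem has two screening wave numbers, those of Debye and of Hartmann:
\begin{equation}\label{scales}
\kD^2=\frac{\sum_\alpha c_\alpha q_\alpha^2}{\varepsilon T},\qquad
\kH^2=\frac{\kappa_0B^2}{\eta}.
\end{equation}
Their ratio is unchanged by dilution. Magnetic screening of the flow must therefore be kept to all orders in the limiting law.

To make this systematic, let $c$, $q$, $\gamma$ and $D=T/\gamma$ be typical ionic parameters. Measure lengths in units of $\kD^{-1}$, times in $(D\kD^2)^{-1}$, densities in $c$, and $\phi$ in $T/q$. The deterministic part of Eqs.~\eqref{model} then depends on $qB/\gamma$, $\varrho D/\eta$, $c\gamma/(\eta\kD^2)$, $\varepsilon_r$, and ratios between species. None of these changes on dilution, while every noise variance is proportional to $\kD^3/c\propto\sqrt c$. The dilute limit, taken at fixed composition, $B$ and $\omega/c$, is thus a weak-noise limit. Because Eq.~\eqref{mean} is already quadratic in the fluctuations, its $c^{3/2}$ term follows from the linearized equations.

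\medskip
{\it Linearized dynamics---}
Take a Fourier mode $\ee^{\ii\bm k\cdot\bm x}$. Let $\theta$ be the angle between $\bm k$ and $\hat{\bm z}$, and let $\Pi=\ms I-\hat{\bm k}\hat{\bm k}^\TT$ project on the transverse plane, spanned by the spherical unit vectors $\hat{\bm e}_\theta$ and $\hat{\bm e}_\varphi$. Solving Eq.~\eqref{gauss} for $\phi$ gives
\begin{equation}\label{Q}
\bm{\mathcal E}=-\frac{\ii\bm k\rho}{\varepsilon k^2}+\ms Q\bm u,\qquad
\ms Q\bm u\equiv\ms R\,[(\Pi\bm u)\times\bm B],
\end{equation}
where $\ms R=\Pi+\hat{\bm k}\hat{\bm k}^\TT/\varepsilon_r$. Charge conservation then yields
\begin{equation}
\bm J_c+\partial_t\bm P=\ms R\bm J_c+(\varepsilon-\varepsilon_0)\ms Q\,\partial_t\bm u .
\end{equation}
The first term exerts a transverse force $-\ms Q^\TT\bm J_c$. The second adds to the inertia of the solvent, which becomes
\begin{equation}\label{mass}
\ms m=\varrho+(\varepsilon-\varepsilon_0)B^2\diag\!\Big(\cos^2\theta,\ \cos^2\theta+\frac{\sin^2\theta}{\varepsilon_r}\Big)
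\end{equation}
in the basis $(\hat{\bm e}_\theta,\hat{\bm e}_\varphi)$.

The electrochemical potentials $\delta\mu_\alpha=T\delta n_\alpha/c_\alpha+q_\alpha\rho/(\varepsilon k^2)$ can be written as $\delta\mu=\ms H\,\delta n$, where $\ms H=T\ms S^{-1}$ and
\begin{equation}\label{S}
S_{\alpha\beta}=c_\alpha\delta_{\alpha\beta}-\frac{c_\alpha c_\beta q_\alpha q_\beta}{\varepsilon T(k^2+\kD^2)}
\end{equation}
is the Debye-H\"uckel structure factor. With $\ms A_\alpha\equiv\Pi+q_\alpha\ms M_\alpha\ms Q$, the linearized equations are
\begin{subequations}\label{lin}
\begin{align}
\bm J_\alpha&=\delta n_\alpha\ms M_\alpha\bm F_\alpha+c_\alpha\ms A_\alpha\bm u-\ii c_\alpha\delta\mu_\alpha\ms M_\alpha\bm k+\bm\chi_\alpha,\\
\ms m\,\partial_t\bm u&=-\eta k^2\bm u+\sum_\alpha\delta n_\alpha\Pi\bm F_\alpha-\ms Q^\TT\bm J_c+\Pi\bm f .
\end{align}
\end{subequations}

From now on, a bar denotes the replacements $B\to-B$ and $\bm F_\alpha\to\bm F'_\alpha$, where the $\bm F'_\alpha$ are arbitrary test forces. For example, $\bar{\ms A}_\alpha^\TT=\Pi-q_\alpha\ms Q^\TT\ms M_\alpha$. We define two diagonal $N_{\rm s}\times N_{\rm s}$ matrices $\ms N$ and $\ms v$, two $2\times N_{\rm s}$ matrices $\ms a$ and $\ms b$ with transverse columns, and a $2\times2$ matrix $\ms G$:
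\begin{equation}\label{defs}
\begin{gathered}
N_{\alpha\alpha}=c_\alpha\,\bm k\cdot\ms M_\alpha\bm k,\qquad
v_{\alpha\alpha}=\bm k\cdot\ms M_\alpha\bm F_\alpha,\\
\bm a_\alpha=c_\alpha\ms A_\alpha^\TT\bm k,\qquad
\bm b_\alpha=\bar{\ms A}_\alpha^\TT\bm F_\alpha,\\
\ms G=(\eta k^2+\ms Q^\TT\ms K_0\ms Q)^{-1}.
\end{gathered}
\end{equation}
The matrix $\ms G$ is a magnetically screened Oseen tensor. The matrix $\ms a$ vanishes at $B=0$; it describes how an incompressible flow compresses the ions through the motional field. Using electroneutrality, Eqs.~\eqref{lin} give for $\bm\psi=(\delta n,\bm w)$, with $\bm w=-\ii\bm u$,
\begin{equation}\label{OU}
\partial_t\bm\psi=-(\mathcal D+\ii\mathcal W)\bm\psi+\bm\xi ,
\end{equation}
where $\bm\xi$ collects the noises, and
\begin{equation}\label{DW}
\mathcal D=\begin{pmatrix}\ms N\ms H&-\ms a^\TT\\ \ms m^{-1}\bar{\ms a}\ms H&\ms m^{-1}\ms G^{-1}\end{pmatrix},\quad
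\mathcal W=\begin{pmatrix}\ms v&0\\ \ms m^{-1}\ms b&0\end{pmatrix}.
\end{equation}

The noise in Eq.~\eqref{OU} is additive, so the covariance of $\bm\psi$ depends on $\bm\chi_\alpha$ only through its time-integrated correlation $c_\alpha T(\ms M_\alpha+\ms M_\alpha^\TT)$. Let $\mathcal H=\diag(\ms H,\ms m)$. For any real vector $\bm\psi$, and with $\bm g_\alpha=\bm k\,\delta\mu_\alpha-q_\alpha\ms Q\bm w$, Eq.~\eqref{DW} gives
\begin{equation}\label{diss}
\bm\psi\cdot\mathcal H\mathcal D\bm\psi=\eta k^2|\bm w|^2+\sum_\alpha c_\alpha\,\bm g_\alpha\cdot\ms M_\alpha\bm g_\alpha .
\end{equation}
This form is positive definite, so every mode with $k\neq0$ is stable. Moreover, $\bm\psi\cdot\mathcal H\bm\xi=-\ii(\bm w\cdot\bm f+\sum_\alpha\bm g_\alpha\cdot\bm\chi_\alpha)$ has a spectrum equal to $2T$ times Eq.~\eqref{diss}. The equilibrium covariance is therefore $\mathcal C_0=T\mathcal H^{-1}$ at every $B$.

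\medskip
{\it The limiting law---}
To first order in the forces, write the covariance per unit volume as $\langle\bm\psi\bm\psi^\dagger\rangle=\mathcal C_0-\ii\mathcal X\ee^{\ii\omega t}$. Equation~\eqref{OU} implies
\begin{equation}\label{lyap}
\ii\omega\mathcal X+\mathcal D\mathcal X+\mathcal X\mathcal D^\TT=\Omega\equiv\mathcal W\mathcal C_0-\mathcal C_0\mathcal W^\TT .
\end{equation}
Its solution is antisymmetric:
\begin{equation}\label{sol}
\mathcal X=\int_0^\infty\!\dd t\,\ee^{-\ii\omega t}\,\ee^{-\mathcal Dt}\,\Omega\,\ee^{-\mathcal D^\TT t}
\equiv\begin{pmatrix}\ms X&-\ms Y^\TT\\ \ms Y&\Xi\end{pmatrix}.
\end{equation}
The columns of $\ms Y$ are $\bm Y_\alpha=\langle\bm u\,\delta n_\alpha^*\rangle$. In Eq.~\eqref{mean} we have $\bm u+q_\alpha\ms M_\alpha\bm{\mathcal E}=\ms A_\alpha\bm u-\ii\ms M_\alpha\bm k(\delta\mu_\alpha-T\delta n_\alpha/c_\alpha)$. The equilibrium contribution is odd in $\bm k$, and $X_{\alpha\alpha}=0$, so
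\begin{equation}\label{current}
\Delta\bm J_\alpha=\int_{\bm k}'\big[\ms A_\alpha\bm Y_\alpha-(\ms H\ms X)_{\alpha\alpha}\ms M_\alpha\bm k\big].
\end{equation}
Here $\int_{\bm k}=\int\dd^3k/(2\pi)^3$. The prime removes the $k^{-2}$ tail of the integrand, which is identified below as part of $\ms M_\alpha$.

Contracting the integrand with the test forces gives
\begin{equation}\label{contract}
\tr[\bar{\ms b}^\TT\ms Y-\bar{\ms v}\ms H\ms X]=-\tr[\sigma\bar{\mathcal W}^\TT\sigma\mathcal H\mathcal X],
\end{equation}
where $\sigma=\diag(\ms I,-\ms I)$ reverses the velocity. Only the antisymmetric part of $\bar{\mathcal W}^\TT\mathcal H$ contributes, and it equals $\mathcal H\bar\Omega^\TT\mathcal H/2T$. Inserting Eq.~\eqref{sol} and defining $\Phi(t)=\sigma\mathcal H\ee^{-\mathcal Dt}$, we obtain our main result,
\begin{multline}\label{main}
\sum_\alpha\bm F'_\alpha\cdot\Delta\bm J_\alpha\\
=-\frac1{2T}\int_{\bm k}'\int_0^\infty\!\dd t\,\ee^{-\ii\omega t}\tr\big[\bar\Omega^\TT\Phi(t)\,\Omega\,\Phi^\TT(t)\big].
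\end{multline}
It gives the $c^{3/2}$ term of every $\ms L_{\alpha\beta}$. For $\bm F_\alpha=q_\alpha\bm E$ and $\bm F'_\alpha=q_\alpha\bm E'$, its left side is $\bm E'\cdot\Delta\ms K\bm E$, where $\Delta\ms K=\ms K-\ms K_0$.

By Eq.~\eqref{DW}, reversing $B$ transposes $\sigma\mathcal H\mathcal D$, and hence also $\Phi$. Equation~\eqref{main} therefore satisfies the Onsager-Casimir relation $\ms L_{\alpha\beta}(B)=\ms L_{\beta\alpha}^\TT(-B)$.

\medskip
{\it Convergence---}
We now show that Eq.~\eqref{main} is finite and involves no molecular length. The blocks of Eq.~\eqref{lyap} are
\begin{subequations}\label{blocks}
\begin{gather}
\ii\omega\ms X+\ms N\ms H\ms X+\ms X\ms H\ms N-\ms a^\TT\ms Y+\ms Y^\TT\ms a=\ms v\ms S-\ms S\ms v,\label{nn}\\
\ms G^{-1}\ms Y+\bar{\ms a}\ms H\ms X+\ms m(\ii\omega\ms Y+\ms Y\ms H\ms N-\Xi\ms a)=\ms b\ms S,\label{un}\\
\ii\omega\Xi+\Theta-\Theta^\TT=0,\label{uu}
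\end{gather}
\end{subequations}
where $\Theta=\ms m^{-1}(\ms G^{-1}\Xi-\bar{\ms a}\ms H\ms Y^\TT)$. At large $k$, the matrices $\ms N$ and $\ms G^{-1}$ grow as $k^2$, $\ms a$ grows as $k$, and $\ms v\ms S-\ms S\ms v=\mathcal O(k^{-1})$. It follows that $\ms Y=\mathcal O(k^{-2})$, while $\ms X$ and $\Xi$ are $\mathcal O(k^{-3})$. The integrand of Eq.~\eqref{current} is then
\begin{equation}\label{tail}
c_\alpha\ms A_\alpha\big[\eta k^2+T(\bm k\cdot\ms M_\alpha\bm k)\,\ms m\big]^{-1}\bar{\ms A}_\alpha^\TT\bm F_\alpha+\mathcal O(k^{-4}).
\end{equation}
The matrix that multiplies $c_\alpha\bm F_\alpha$ depends on neither the concentrations nor $\omega$. It describes an ion advected by its own flow, an effect already contained in the measured $\ms M_\alpha$. The prime subtracts exactly this term, as is done at $B=0$~\cite{Peraud}. The remainder is integrable, and for each direction $\hat{\bm k}$ the radial integrals follow from
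\begin{equation}\label{fp}
\int_{\bm k}'\frac1{k^2+k_0^2}=-\frac{k_0}{4\pi},\qquad\operatorname{Re}k_0\ge0 .
\end{equation}

At small $k$, write $\delta\mu_\alpha=q_\alpha\vartheta+\mu'_\alpha$ with $\sum_\alpha c_\alpha q_\alpha\mu'_\alpha=0$, and set $I=\sum_\alpha c_\alpha q_\alpha^2$. Then
\begin{align*}
\sum_\alpha c_\alpha(\hat{\bm k}\cdot\bm g_\alpha)^2&=k^2\sum_\alpha c_\alpha\mu_\alpha'^2+I\,(k\vartheta-\hat{\bm k}\cdot\ms Q\bm w)^2,\\
T\,\delta n\cdot\ms H\,\delta n&=\sum_\alpha c_\alpha\mu_\alpha'^2+\frac{I\,(k\vartheta)^2}{k^2+\kD^2}.
\end{align*}
Together with the viscous term, these identities show that Eq.~\eqref{diss} exceeds a positive constant times $k^2\,\bm\psi\cdot\mathcal H\bm\psi$ for $k<\kD$. All modes therefore decay at least diffusively in the norm defined by $\mathcal H$. The matrix $\mathcal H^{1/2}\Omega\mathcal H^{1/2}$ stays bounded, because $\ms H^{1/2}=\mathcal O(k^{-1})$, $\ms H^{-1/2}=\mathcal O(1)$ and $\ms v=\mathcal O(k)$. The time integral in Eq.~\eqref{main} is thus $\mathcal O(k^{-2})$, which is integrable at the origin. Finally, rescaling $\bm k$ by $\kD$ confirms that Eq.~\eqref{main} is proportional to $c^{3/2}$.

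\medskip
{\it Stokes flow and binary salts---}
In water $\varrho D/\eta\sim10^{-3}$, so the limit $\varrho\to0$ is appropriate. By Eq.~\eqref{mass}, we may then drop $\ms m$ in two cases: at any $B$ if $\varepsilon_r=1$, and to first order in $B$ for any $\varepsilon_r$. Otherwise the full Eq.~\eqref{main} is required.

As $\ms m\to0$, Eq.~\eqref{uu} keeps $\Xi$ finite and Eq.~\eqref{un} gives $\ms Y=\ms G(\ms b\ms S-\bar{\ms a}\ms H\ms X)$. Equation~\eqref{nn} closes as
\begin{equation}\label{stokesX}
\ii\omega\ms X+\Lambda\ms H\ms X+\ms X\ms H\Lambda^\TT=\ms Z\equiv\ms W\ms S-\ms S\ms W^\TT,
\end{equation}
with $\Lambda=\ms N+\ms a^\TT\ms G\bar{\ms a}$ and $\ms W=\ms v+\ms a^\TT\ms G\ms b$. Since $\bar{\ms G}=\ms G^\TT$, Eq.~\eqref{contract} becomes $\tr[\bar{\ms b}^\TT\ms G\ms b\ms S-\bar{\ms W}^\TT\ms H\ms X]$. Antisymmetrizing as before,
\begin{equation}\label{stokes}
\sum_\alpha\bm F'_\alpha\cdot\Delta\bm J_\alpha=\int_{\bm k}'\tr\Big[\bar{\ms b}^\TT\ms G\ms b\ms S-\frac{\bar{\ms Z}^\TT\ms H\ms X\ms H}{2T}\Big].
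\end{equation}
The first term is the electrophoretic effect and the second is the relaxation effect. At $B\neq0$ the latter also depends on the viscosity, through $\Lambda$ and $\ms W$.

For two species of any valencies, $\ms X$ has a single independent entry, $X_{+-}=Z_{+-}/(\ii\omega+\tr\Lambda\ms H)$. Hence
\begin{multline}\label{binary}
\sum_\alpha\bm F'_\alpha\cdot\Delta\bm J_\alpha\\
=\int_{\bm k}'\bigg\{\tr[\bar{\ms b}^\TT\ms G\ms b\ms S]-\frac{T\,\bar Z_{+-}Z_{+-}}{(\ii\omega+\tr\Lambda\ms H)\det\ms S}\bigg\},
\end{multline}
where $\det\ms S=c_+c_-k^2/(k^2+\kD^2)$.

As a check, let $\eta\to\infty$, so that $\ms G=0$. The radial integral gives
\begin{equation}\label{noflow}
\Delta\ms K=-\frac{c_+c_-q_+^2q_-^2}{4\pi\varepsilon^2T^2}\;\ms U\,\bigg\langle\frac{\hat{\bm k}\hat{\bm k}^\TT}{M_k(\kD+k_*)}\bigg\rangle_{\!\hat{\bm k}}\ms U .
\end{equation}
Here $\ms U=q_+\ms M_+-q_-\ms M_-$, $M_k=\hat{\bm k}\cdot(\ms M_++\ms M_-)\hat{\bm k}$, and $k_*^2=(\ii\omega+\hat{\bm k}\cdot\ms K_0\hat{\bm k}/\varepsilon)/(TM_k)$. The brackets denote an angular average. For a symmetric salt of Brownian ions at $\omega=0$, we have $k_*=\kD/\sqrt2$. To first order in $B$, Eq.~\eqref{noflow} then gives the DHO relaxation term for $\Delta\kappa$, and $\Delta\kappa^{\rm H}=2qB(\gamma_+^{-1}-\gamma_-^{-1})\Delta\kappa$. These are Eqs.~(19) of Ref.~\cite{Letter}.

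\medskip
{\it Hall conductivity in weak fields---}
We return to arbitrary mixtures and arbitrary $\varepsilon_r$. To first order in $B$, the most general mobility is
\begin{equation}
\ms M_\alpha\bm F=\gamma_\alpha^{-1}(\bm F+h_\alpha\nu_\alpha\bm F\times\bm B),\qquad\nu_\alpha\equiv q_\alpha/\gamma_\alpha ,
\end{equation}
where $h_\alpha$ is the Hall number of the isolated ion. To this order, $\ms G=\Pi/(\eta k^2)$ and $\Lambda$ keep their zero-field values, and $\ms A_\alpha=\Pi+\nu_\alpha\ms Q$.

In the electrophoretic term, the prime removes the part $c_\alpha\delta_{\alpha\beta}$ of $\ms S$. The rest integrates to
\begin{equation}\label{el}
\Delta\ms K_{\rm el}=-\frac{\kD}{4\pi\eta}\sum_\alpha c_\alpha q_\alpha^2\Big[\tfrac23\ms I+\nu_\alpha\langle\ms Q-\ms Q^\TT\rangle_{\hat{\bm k}}\Big].
\end{equation}
Using $\hat{\bm k}\cdot[(\Pi\bm E)\times\bm B]=\hat{\bm k}\cdot(\bm E\times\bm B)$ in Eq.~\eqref{Q}, we find
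\begin{equation}\label{Qav}
\langle\ms Q\rangle_{\hat{\bm k}}\bm E=-\langle\ms Q^\TT\rangle_{\hat{\bm k}}\bm E=\tfrac13(1+\varepsilon_r^{-1})\,\bm E\times\bm B .
\end{equation}

For the relaxation term we use $\bm a_\alpha\cdot\bm u=c_\alpha\nu_\alpha\bm k\cdot(\bm u\times\bm B)/\varepsilon_r$ and $\sum_\beta S_{\alpha\beta}q_\beta=c_\alpha q_\alpha k^2/(k^2+\kD^2)$. With $D_\alpha=T/\gamma_\alpha$, these give, for $\alpha\neq\beta$,
\begin{equation}
(\ms a^\TT\ms G\ms b\ms S)_{\alpha\beta}=-S_{\alpha\beta}\,\frac{\varepsilon_0D_\alpha}{\eta}\,\bm k\cdot(\bm E\times\bm B).
\end{equation}
The source in Eq.~\eqref{stokesX} is therefore $Z_{\alpha\beta}=S_{\alpha\beta}\,\bm k\cdot(\bm V_\alpha-\bm V_\beta)$, where
\begin{equation}
\bm V_\alpha=\nu_\alpha\bm E+\lambda_\alpha\bm E\times\bm B,\qquad
\lambda_\alpha=h_\alpha\nu_\alpha^2-\frac{\varepsilon_0D_\alpha}{\eta}.
\end{equation}
This is the source of the \emph{zero-field} problem for ions drifting at velocities $\bm V_\alpha$. By isotropy and reciprocity, the relaxation term then equals $-\sum_{\alpha\beta}\zeta_{\alpha\beta}\bar{\bm V}_\alpha\cdot\bm V_\beta$, with a symmetric matrix $\zeta_{\alpha\beta}(\omega)$ that does not depend on $B$.

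Let $r_\alpha(\omega)\bm E$ be the usual relaxation field acting on species $\alpha$ at $B=0$~\cite{OnsagerFuoss,DebyeFalkenhagen}, so that $c_\alpha q_\alpha r_\alpha=-\sum_\beta\zeta_{\alpha\beta}\nu_\beta$. The part of the relaxation term linear in $B$ is $2\sum_\alpha c_\alpha q_\alpha r_\alpha\lambda_\alpha\,\bm E'\cdot(\bm E\times\bm B)$. Adding Eq.~\eqref{el}, we recover the full DHO law at order $B^0$,
\begin{equation}\label{DHO}
\kappa=\sum_\alpha c_\alpha q_\alpha\Big[\nu_\alpha(1+r_\alpha)-\frac{q_\alpha\kD}{6\pi\eta}\Big],
\end{equation}
and obtain its Hall counterpart at order $B$:
\begin{multline}\label{hall}
\frac{\kappa^{\rm H}}{B}=\sum_\alpha c_\alpha q_\alpha\bigg[h_\alpha\nu_\alpha^2(1+2r_\alpha)\\
-\Big(1+\frac1{\varepsilon_r}\Big)\frac{q_\alpha\nu_\alpha\kD}{6\pi\eta}-2r_\alpha\frac{\varepsilon_0D_\alpha}{\eta}\bigg].
\end{multline}
Once the $h_\alpha$ are known, the Hall limiting law of any mixture is thus fixed by zero-field quantities. For a binary salt, Eq.~\eqref{noflow} gives
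\begin{equation}
r_\pm\equiv r=-\frac{|q_+q_-|}{12\pi\varepsilon T}\,\frac{k_*^2(0)}{\kD+k_*(\omega)},
\end{equation}
with $k_*^2(\omega)=(\ii\omega+\kappa_0/\varepsilon)/(D_++D_-)$.

The factor $1+1/\varepsilon_r$ in Eq.~\eqref{hall} has a simple origin. In a polar solvent, the polarization current cancels almost all of the longitudinal ionic current, so that only the transverse current feels the magnetic field. This lowers the factor from $2$ to about $1.01$ in water. The last term of Eq.~\eqref{hall} mixes relaxation and flow, and the same cancellation reduces it by a factor $\varepsilon_r$.

These solvent terms set the whole limiting slope of the Hall coefficient $R_{\rm H}=\kappa^{\rm H}/(B\kappa^2)$ of a binary salt, since the factors $1+2r$ and $(1+r)^2$ cancel. For a symmetric salt with $\gamma_+\neq\gamma_-$, define $h=(h_+\nu_+^2-h_-\nu_-^2)/(\nu_+^2-\nu_-^2)$ and $\nu=\nu_+-\nu_-$. Then
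\begin{equation}\label{RH}
\frac{\Delta R_{\rm H}}{R_{\rm H}}=\frac{q\kD}{3\pi\eta\nu}\Big[2-\frac{1+\varepsilon_r^{-1}}{2h}\Big]-\frac{2r\varepsilon_0T}{hq\eta\nu},
\end{equation}
which vanishes for a motionless solvent. For aqueous LiCl at $25\,^\circ$C, $\nu=1.19\times10^{-7}\,{\rm m^2/(V\,s)}$. With the illustrative value $h=0.75$, Eq.~\eqref{RH} gives $0.70\sqrt c$, with $c$ in mol/L.

The relaxation term $2r_\alpha h_\alpha\nu_\alpha^2$ agrees with the point-ion limit of Ref.~\cite{BK}, but both solvent terms differ. First, Eq.~(55) of that work has $2h_\alpha$ in place of $1+1/\varepsilon_r$, because the Hall number multiplies the Lorentz force on the full velocity of the ion. With that choice, an ion with $h_\alpha\neq1$ carried by a uniform flow in the field $\bm E=-\bm u\times\bm B$ would feel a force, although the field in its rest frame vanishes. The two electrophoretic terms coincide when $h_\alpha=\varepsilon_r=1$.

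Second, even in that case, the mixed term in Eq.~(54) of Ref.~\cite{BK} has the opposite sign to ours. The flow around an ion is driven there by its cloud alone, whereas $\ms b\ms S$ includes the ion itself. The term is also counted once, whereas reciprocity places it in both $\ms Z$ and $\bar{\ms Z}$. The static weak-field problem for Brownian ions goes back to Ref.~\cite{Friedman}; we have not compared our solvent terms with that work.

\medskip
{\it Magnetic screening of the flow---}
Beyond first order, the static transport coefficients cannot in general be expanded in powers of $B$. At fixed $k$, the term of order $B^2$ in the integrand grows as $k^{-4}$ for small $k$. The leading correction even in $B$ therefore comes from $k\sim\kH$.

To evaluate it for any mixture and any $\varepsilon_r$, let $B\to0$ in Eqs.~\eqref{lin} at fixed $k/\kH$. The velocity and the neutral density modes relax at rates of order $B^2$. The charge relaxes at the finite rate $\kappa_0/\varepsilon$, so the longitudinal part of $\bm{\mathcal E}$ adjusts to enforce $\bm k\cdot\bm J_c=0$. This has two consequences. The flow drops out of the equations for the neutral modes, whose covariance is $S^0_{\alpha\beta}\equiv S_{\alpha\beta}(k=0)$. In addition, the flow induces only the transverse current $\kappa_0\Pi(\bm u\times\bm B)$, whose Lorentz force has the transverse part $-\kappa_0B^2\cos^2\theta\,\bm u$. For $\varrho\to0$, it follows that
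\begin{equation}\label{Ysmall}
\bm Y_\alpha\simeq\frac{\sum_\beta S^0_{\alpha\beta}\Pi\bm F_\beta}{\eta(k^2+\kH^2\cos^2\theta)} .
\end{equation}
This is of order $B^{-2}$, while the term $q_\alpha\ms M_\alpha\bm{\mathcal E}$ in Eq.~\eqref{mean} contributes at most at order $B^{-1}$. Using Eq.~\eqref{fp} and $\langle|\cos\theta|\,\Pi\rangle_{\hat{\bm k}}=\diag(3,3,2)/8$, we find
\begin{equation}\label{cusp}
\ms L^{\rm even}_{\alpha\beta}(B)-\ms L_{\alpha\beta}(0)\simeq-\frac{S^0_{\alpha\beta}\,|B|\sqrt{\kappa_0}}{32\pi\eta^{3/2}}\diag(3,3,2).
\end{equation}

Since $\delta n=\ms S^0\delta\mu/T$ at long wavelengths, the diffusion coefficient of every neutral mode is lowered by $T\kH/(16\pi\eta)$ along the field and by $3T\kH/(32\pi\eta)$ across it. The first value has an independent check. Chester found that a sphere of radius $R$ moving along $\bm B$ in a conducting fluid has the drag coefficient $6\pi\eta R(1+3\kH R/8+\dots)$~\cite{Chester}. Its mobility thus drops by $\kH/(16\pi\eta)$, whatever its radius.

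The cusp is small, and it requires a sample larger than $\kH^{-1}$. For $\kappa_0=1$~S/m and $B=10$~T in water, $\kH^{-1}\approx3$~mm and the relative change is a few times $10^{-8}$. This is nevertheless about five orders of magnitude above the change $(qB/\gamma)^2$ expected without flow. The conductivity has no term in $|B|$, because $\sum_\beta S^0_{\alpha\beta}q_\beta=0$. For electric forces the modes with $k\sim\kH$ contribute only at order $|B|^3$, so they leave Eq.~\eqref{hall} unchanged.

\medskip
{\it Strong fields---}
When $qB/\gamma\gtrsim1$, the two wave numbers in Eq.~\eqref{scales} are comparable. We illustrate this regime by evaluating Eq.~\eqref{binary} as $B\to\infty$, for a symmetric salt of Brownian ions with $c_\pm=c$, $\varepsilon_r=1$, $\omega=0$ and $\bm E=\bm E'=\hat{\bm z}$.

Let $x=\cos\theta$, $M=\gamma_+^{-1}+\gamma_-^{-1}$ and $k_*^2=\kD^2/2$. Equation~\eqref{brownian} gives $\ms A_\alpha=\gamma_\alpha\ms M_\alpha\Pi\to\hat{\bm z}\hat{\bm z}^\TT\Pi$ and $\ms Q^\TT\ms K_0\ms Q\to\eta\kH^2\diag(x^2,1)$, where now $\kH^2=c(\gamma_++\gamma_-)/\eta$. The flow then enters only through
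\begin{equation}
j\equiv\frac{2ck^2}{M}\,\hat{\bm z}\cdot\ms G\hat{\bm z}=\frac{2c}{\eta M}\,\frac{(1-x^2)k^2}{k^2+\kH^2x^2}.
\end{equation}
The ingredients of Eq.~\eqref{binary} are
\begin{align*}
\tr[\bar{\ms b}^\TT\ms G\ms b\ms S]&=q^2Mj/(k^2+\kD^2),\\
Z_{+-}=\bar Z_{+-}&=cqMkx\,(k_*^2-j)/(k^2+\kD^2),\\
\tr\Lambda\ms H&=TMx^2(k^2+k_*^2+j),
\end{align*}
and they combine into
\begin{equation}
\Delta\kappa^\parallel=q^2M\int_{\bm k}'\bigg[\frac{k_*^2}{k^2+\kD^2}+\frac{j-k_*^2}{k^2+k_*^2+j}\bigg].
\end{equation}

Define the two concentration-independent numbers
\begin{equation}
y^2=\frac{\kH^2}{k_*^2}=\frac{\varepsilon T(\gamma_++\gamma_-)}{\eta q^2},\qquad
l=\frac{2\varepsilon T}{\eta q^2M},
\end{equation}
and let $s^2=(1+yx)^2+l(1-x^2)$ for $x\ge0$. Then $(k^2+\kH^2x^2)(k^2+k_*^2+j)=(k^2+k_1^2)(k^2+k_2^2)$, with $k_1k_2=k_*^2yx$ and $k_1+k_2=k_*s$. Partial fractions and Eq.~\eqref{fp} give
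\begin{multline}\label{strong}
\Delta\kappa^\parallel=-\frac{q^2Mk_*^3}{4\pi}\bigg\{\sqrt2\\
+\int_0^1\!\dd x\,\frac{[l(1-x^2)-1](s^2-yx)+y^2x^2}{s}\bigg\}.
\end{multline}
For $\eta\to\infty$ the braces tend to $\sqrt2-1$, in agreement with Eq.~\eqref{noflow}. At finite $\eta$, the limiting slope is not the sum of a term independent of the viscosity and a term proportional to $1/\eta$, as it is in Eq.~\eqref{DHO}. For monovalent ions with Stokes radii $R_\pm$, $y^2=3(R_++R_-)/(2\ell_B)$, where $\ell_B$ is the Bjerrum length. This is of order one for ions of ordinary size, so the flow cannot be treated as a perturbation.

\medskip
{\it Conclusions---}
We have derived the $c^{3/2}$ term of the transport matrix of a magnetized electrolyte, including the flow and the polarization of the solvent, for any mixture and any magnetic field. The solvent determines the limiting slope of the Hall coefficient, makes diffusion nonanalytic in $B$, and couples the two effects that are independent in the DHO theory. The single-ion Hall numbers remain inputs, so the disagreement between their measured and predicted values~\cite{Gerard} is not resolved here. Equation~\eqref{hall} separates that molecular problem from the concentration dependence, which it predicts with no further parameter.

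\begin{thebibliography}{99}

\bibitem{Onsager1927} L. Onsager, Report on a revision of the conductivity theory, Trans. Faraday Soc. \textbf{23}, 341 (1927).

\bibitem{OnsagerFuoss} L. Onsager and R. M. Fuoss, Irreversible processes in electrolytes, J. Phys. Chem. \textbf{36}, 2689 (1932).

\bibitem{DebyeFalkenhagen} P. Debye and H. Falkenhagen, Phys. Z. \textbf{29}, 401 (1928).

\bibitem{Dean} D. S. Dean, Langevin equation for the density of a system of interacting Langevin processes, J. Phys. A \textbf{29}, L613 (1996).

\bibitem{Kawasaki} K. Kawasaki, Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions, Physica A \textbf{208}, 35 (1994).

\bibitem{DemeryDean} V. D\'emery and D. S. Dean, The conductivity of strong electrolytes from stochastic density functional theory, J. Stat. Mech. (2016) 023106.

\bibitem{Peraud} J.-P. P\'eraud, A. J. Nonaka, J. B. Bell, A. Donev, and A. L. Garcia, Fluctuation-enhanced electric conductivity in electrolyte solutions, Proc. Natl. Acad. Sci. USA \textbf{114}, 10829 (2017).

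\bibitem{Avni2022} Y. Avni, R. M. Adar, D. Andelman, and H. Orland, Conductivity of concentrated electrolytes, Phys. Rev. Lett. \textbf{128}, 098002 (2022).

\bibitem{Bonneau} H. Bonneau, Y. Avni, D. Andelman, and H. Orland, Frequency-dependent conductivity of concentrated electrolytes: A stochastic density functional theory, J. Chem. Phys. \textbf{161}, 244501 (2024).

\bibitem{Friedman} H. L. Friedman, Calculation of the Hall effect in ionic solutions, J. Phys. Chem. \textbf{69}, 2617 (1965).

\bibitem{Letter} Y. Avni, M. Fruchart, D. Martin, T. Khain, and V. Vitelli, Odd stochastic density functional theory, arXiv:2609.32080 (2026).

\bibitem{Companion} Y. Avni, M. Fruchart, D. Martin, T. Khain, and V. Vitelli, Hall conductance of dilute electrolytes from odd stochastic density functional theory, arXiv:2609.33797 (2026).

\bibitem{BK} Y. A. Budkov and N. N. Kalikin, Hall effect in electrolyte solutions: Self-consistent Debye-H\"uckel-Onsager theory, arXiv:2611.27392 (2026). Equation numbers refer to the version dated 20 November 2026, where $h_\alpha$ is denoted $\beta_a$.

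\bibitem{HubbardWolynes} J. B. Hubbard and P. G. Wolynes, An electrohydrodynamic contribution to the Hall effect in electrolyte solutions, J. Chem. Phys. \textbf{75}, 3051 (1981).

\bibitem{SungFriedman} W. Sung and H. L. Friedman, The microscopic theory of the Hall effect in ionic solutions. I, J. Chem. Phys. \textbf{87}, 643 (1987).

\bibitem{KrohFelderhof} H. J. Kroh and B. U. Felderhof, The Hall effect in dilute ionic solutions, Mol. Phys. \textbf{70}, 119 (1990).

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Electrodynamics of Continuous Media}, 2nd ed. (Pergamon, Oxford, 1984).

\bibitem{Chun} H.-M. Chun, X. Durang, and J. D. Noh, Emergence of nonwhite noise in Langevin dynamics with magnetic Lorentz force, Phys. Rev. E \textbf{97}, 032117 (2018).

\bibitem{Chester} W. Chester, The effect of a magnetic field on Stokes flow in a conducting fluid, J. Fluid Mech. \textbf{3}, 304 (1957).

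\bibitem{Gerard} P. G\'erard, R. G\'erard, M. Meton, and E. J. Picard, Hall effect in aqueous acid solutions at different concentrations, J. Electrochem. Soc. \textbf{137}, 3873 (1990).

\end{thebibliography}

\end{document}
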